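# Thermal cycling – an exact ceiling for the standard tunneling model and a zero–one law separating it from the Two-TLS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warming an amorphous film to about 20 K and cooling it again scrambles the energies of its two-level systems (TLSs). Simulations of small lattices found this effect in the Two-TLS model and not in the standard tunneling model (STM). Here we prove the separation in the infinite system and determine its energy scales, in terms of the weak-to-strong coupling ratio $g$ and the strong interaction $J_0$. For the STM we bound the scrambled fraction over all pairs of metastable states, and hence over all thermal histories. At the simulated parameters it is below 22%, against more than 90% reported for the Two-TLS model. At weak coupling we obtain the optimal bound exactly. It is the tail of a Lorentzian of half-width $(16\sqrt\pi/3)\rho g^4J_0$, where $\rho$ is the TLS density. For the full Two-TLS Hamiltonian we prove that every finite Monte Carlo cycle shifts almost all weakly coupled TLSs on the scale $gJ_0$. A zero–one law follows for detection windows between these two scales. If some TLSs of the STM are too slow to relax, its scale rises to $g^2J_0$ and no further. This identifies the windows that distinguish the models whatever the STM kinetics.

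---

The low-temperature properties common to glasses [1] are usually attributed to tunneling two-level systems, described by the STM [2]. The same defects limit the coherence and stability of superconducting circuits [3]. The Two-TLS model of Schechter and Stamp [4] supplements these weakly coupled "$\tau$" TLSs with "$S$" TLSs. The latter couple to strain more strongly, by a factor $1/g$ with $g\approx0.03$, and are scarce at low energies [5].

Thermal cycling offers a way to choose between the models. Shalibo *et al.* [6] followed individual TLSs in a window of about 0.1 K. An excursion to about 1 K left most of them in the window, whereas one to about 20 K produced a new spectrum. Later experiments found reconfiguration after cycling to 10 K [7], and quantified the loss of spectral memory after cycling to room temperature [8].

The closest theoretical work is that of Reiss and Schechter [9]. They simulated both models on lattices of up to $16^3$ sites with a few cooling schedules, and reached larger sizes by placing flipped $S$-TLSs at random. After a cycle to 20 K, over 90% of the $\tau$-TLSs had moved by more than 0.1 K in the Two-TLS model, and almost none in the STM.

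This leaves the exclusion of the STM incomplete. The interacting STM has many metastable states, and another schedule, or a long-range avalanche in a larger sample, might reach a distant one. The simulations also do not determine how the two responses scale with $g$, or whether the contrast survives when some TLSs tunnel too slowly to relax.

Here we address these questions analytically. For the STM we maximize over all initial and final states, which removes the dependence on the protocol. For the Two-TLS model we treat the Monte Carlo dynamics itself, with all interactions kept. As $g\to0$, the energy shifts have the following scales.

| Model | Scale of the shifts | Status |
|---|---|---|
| STM, all TLSs relax | $g^4J_0$ | ceiling over all histories, with exact line shape and constant |
| STM, arbitrary kinetics | $g^2J_0$ | ceiling, attained with slow TLSs |
| Two-TLS model | $gJ_0$ | upper and lower bound for every fixed cycle |

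Several ingredients have precedents. Counting metastable states by a disorder average goes back to Ref. [10]. Newman and Stein used strongly bonded spin pairs to construct metastable states of short-range spin glasses [11]. Interacting pairs underlie the dipole gap of the STM [12], and dilute $1/r^3$ sources are known to give Lorentzian lines [13]. Irreversible broadening by frozen TLSs was described for optical hole burning by Köhler, Zollfrank and Friedrich [14]. What we add is control of all competing states of the interacting STM, and a dynamical lower bound for the Two-TLS model. In both problems the difficulty is that $\sum_j|J_{ij}|$ diverges, so no finite cluster is isolated from the rest of the sample.

— *The two models*: Each site of a periodic $L^3$ cubic lattice is occupied independently with probability $\rho$. In the Two-TLS model each of the $N$ occupied sites carries spins $S_i,\tau_i=\pm1$, and

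$$\mathcal H_{S\tau}=-\sum_{i\ne j}\Big[\tfrac12J^{SS}_{ij}S_iS_j+J^{S\tau}_{ij}S_i\tau_j+\tfrac12J^{\tau\tau}_{ij}\tau_i\tau_j\Big],\qquad J^{ab}_{ij}=\frac{c^{ab}_{ij}J_0^{ab}}{r_{ij}^3+\tilde a^3}.\tag{1}$$

There is one independent standard Gaussian $c$ for each pair of spins, and $J_0^{SS}=J_0$, $J_0^{S\tau}=gJ_0$, $J_0^{\tau\tau}=g^2J_0\equiv J$. The STM is

$$\mathcal H_{\rm STM}=-\sum_ih_i\tau_i-\tfrac12\sum_{i\neq j}J^{\tau\tau}_{ij}\tau_i\tau_j ,\tag{2}$$

with independent centered Gaussian fields of variance $W^2$. We write

$$v(x)=\frac{J^2}{(|x|^3+\tilde a^3)^2},\qquad \bar v=\sum_{x\in\mathbb Z^3\setminus 0}v(x),\qquad s^2=\rho\bar v,\qquad \varepsilon=\frac sW .$$

Thus $s$ is the root-mean-square field that the $\tau$-TLSs exert on each other.

Reference [9] generates $h_i$ from frozen $S$-TLSs. Independent fields of the corresponding variance have $\varepsilon=g$, and we use this value when comparing the models. The parameters of Ref. [9] are $\rho=0.5$, $\tilde a=2$, $J_0=300$ K and $g=0.03$. They give $s\approx0.136$ K and $W\approx4.5$ K.

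If $H_i$ is the total field on $\tau_i$, its excitation energy is $E_i=2|H_i|$. For configurations read before and after a cycle, the scrambled fraction is

$$F(\Delta E)=\frac1N\,\#\{i:\ |E_i-E_i'|>\Delta E\}.$$

A configuration is *metastable* if no single flip lowers its energy. A *sweep* at temperature $T$ gives every spin one Metropolis or heat-bath update, in an order independent of the couplings and fields. At $T=0$ a spin flips exactly when this lowers the energy. Reading the state after relaxation at $T=0$ removes the reversible thermal jitter, which Ref. [9] also discards.

Brackets $\langle\cdot\rangle$ denote the average over disorder and thermal noise. The limit $L\to\infty$ is taken first, and every statement holds for both its upper and lower limits. Proofs are given in the Supplementary Materials.

— *Analytical results*: Our first bound requires no small parameter.

**Theorem 1.** *In the STM, for all parameters, the maximum of $F$ over all pairs of metastable states satisfies*

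$$\langle\max F(\Delta E)\rangle\le20.1\,\varepsilon^2\Big(M+\frac54\Big),\qquad M=\rho\sum_{x\neq0}\min\Big\{1,\frac{16\,v(x)}{3\,\Delta E^2}\Big\}\le\frac{16s^2}{3\Delta E^2}.\tag{3}$$

For $s\le0.14$ K and $\Delta E=0.1$ K we have $M<10.5$. With $\varepsilon=0.03$, Eq. (3) gives

$$\langle\max F(0.1\,{\rm K})\rangle<0.22 .$$

No choice of cycling temperature, cooling rate or number of cycles can therefore renew the spectrum, provided the readings are taken in metastable states. For random fields on the scale $J_0$, as in the original STM, $\varepsilon=g^2$ and the bound is $2\times10^{-4}$.

At weak coupling the ceiling can be found exactly. Let $\mathcal S_n$ be the set of configurations produced by $n$ zero-temperature sweeps from arbitrary starting configurations. It contains every metastable state, since these are fixed by a sweep.

**Theorem 2.** *Fix $\rho$, $\tilde a$ and $n\geq3$, and set*

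$$\Gamma=\frac{16\sqrt\pi}{3}\,\rho\,\varepsilon^2J .\tag{4}$$

*In the STM, as $\varepsilon\to0$ at fixed $\Delta E/\Gamma>0$,*

$$\Big\langle\max_{\tau,\tau'\in\mathcal S_n}F(\Delta E)\Big\rangle\longrightarrow\frac2\pi\arctan\frac{\Gamma}{\Delta E}.\tag{5}$$

The proof also shows where the STM stores its history. To leading order it does so only in a Poisson gas of bistable pairs, with $\varepsilon^2/\pi$ pairs per TLS. Larger clusters and avalanches together involve a fraction $o(\varepsilon^2)$ of the TLSs, even for the least favorable history. At the parameters above, Eq. (4) gives $\Gamma\approx1.1$ mK, or 24 MHz.

We turn to the Two-TLS model. A *cycle* starts from uniformly random spins and consists of $n$ sweeps at finite temperatures $T_1,\dots,T_n\ge0$. The first reading is taken after some sweep $m<n$, and the second after sweep $n$. We require only that at least one sweep between the readings has $T>0$.

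**Theorem 3.** *Fix $\rho$, $\tilde a$, $J_0$, a cycle, and $\theta>0$. There are constants $c,C>0$ such that, for the Hamiltonian (1) and all $0<g\le1$,*

$$\langle F(c\,gJ_0)\rangle\ge1-\theta,\qquad\langle F(C\,gJ_0)\rangle\le\theta .\tag{6}$$

*The same holds if the first state is selected from finitely many anneals, as in Ref. [9].*

Since $F$ decreases with $\Delta E$, Theorems 2 and 3 give the separation.

**Corollary (zero–one law).** *Fix a cycle in which each reading follows at least three zero-temperature sweeps. Let $g\to0$ with $g^4J_0\ll\Delta E\ll gJ_0$. Then $\langle F\rangle\to1$ in the Two-TLS model and $\langle F\rangle\to0$ in the STM.*

Both scales are sharp. For $\Delta E\gg gJ_0$ neither model scrambles. For $\Delta E\ll g^4J_0$, some pairs of states in $\mathcal S_n$ have $F\to1$.

So far every $\tau$-TLS was free to relax, as in Ref. [9]. A TLS with a very small tunneling amplitude can instead stay in its upper well after cooling. To describe this, declare each TLS *slow* independently with probability $f$. Let each of two cooldowns consist of a heat-bath sweep of all TLSs at temperature $T$, followed by a fixed positive number of zero-temperature sweeps in which the slow TLSs do not move.

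**Theorem 4.** *(a) In the STM, the maximum over all pairs of configurations, metastable or not, obeys $\langle\max F(\Delta E)\rangle\le12s/\Delta E$.*

*(b) For the cooldowns just described, as $\varepsilon\to0$ at fixed $T/W>0$ and $\Delta E/J>0$,*

$$\langle F(\Delta E)\rangle\to\Pr\Big(4\Big|\sum_{x\ne0}\xi_xJ^{\tau\tau}_{0x}\Big|>\Delta E\Big).\tag{7}$$

*Here the $\xi_x\in\{0,1\}$ are independent of each other and of the couplings, with mean $\rho\delta$, where $\delta=\frac f2\langle\operatorname{sech}^2(h/T)\rangle$.*

The limiting shift in Eq. (7) has root mean square $4s\sqrt\delta$, which is of order $g^2J_0$. At the parameters above and $T=20$ K it is about $0.38\sqrt f$ K.

*Discussion*: The experimental window of Ref. [6] is $0.1\,{\rm K}\approx g^{2.3}J_0$. It lies well inside the range of the zero–one law. Theorem 1 excludes a relaxing STM as an explanation of full scrambling in this window, at the actual value of $g$ and for every protocol.

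The window does, however, lie below $g^2J_0$. Theorem 4 therefore shows that the null result of Ref. [9] depends on all TLSs being able to relax. A sizable slow population could produce shifts of the observed size, by the mechanism of Ref. [14]. Evidence that is independent of the kinetics requires typical shifts much larger than $s$. No rearrangement of $\tau$-TLSs alone produces such shifts, whereas the Two-TLS model does for small $g$.

The results have limits. Theorems 2 and 4(b) are asymptotic, so the numbers drawn from them are leading-order values. The constant $c$ in Theorem 3 depends on the cycle, and our proof gives a very small value for it. That theorem fixes the scaling with $g$, but it does not yield the crossover temperature or the percentages of Ref. [9]. Its proof does not use the pseudogap of the $S$-TLSs, which should matter for those quantities.

---

# Supplementary Materials

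In the STM we write $J_{ij}=J^{\tau\tau}_{ij}$ and $v_{ij}=v(i-j)$, with $v_{ii}=0$. Put $P_0=\sqrt{2/\pi}/W$, so that the density of $h_i$ is at most $P_0/2$. For a set $D$ of sites and a standard Gaussian $Z$, define

$$X_i(D)=\sum_{j\in D}v_{ij},\qquad\phi(X)=\Pr\big(4\sqrt X\,|Z|>\Delta E\big).$$

## I. TWO AUXILIARY BOUNDS

**Lemma 1.** *Let $m$ spins have independent centered Gaussian pair couplings, with $V=\sum_{a\ne b}\operatorname{Var}J_{ab}$. Let $u_a$ be the interaction field on spin $a$ when it is updated, in a sweep of given order leading from $\sigma$ to $\sigma'$. Then*

$$\Big\langle\max_{\sigma,\sigma'}\sum_a|u_a|\Big\rangle\le3\sqrt{mV}.\tag{S1}$$

*In the STM, the maximum of $\sum_i|\sum_jJ_{ij}d_j|$ over $d\in\{0,\pm1\}^N$ with at most $\alpha N$ nonzero entries has mean at most $3N\sqrt{\alpha\bar v}$.*

*Proof.* The maximum in (S1) is that of the $8^m$ centered Gaussians $\sum_a e_au_a$, indexed by $\sigma$, $\sigma'$ and signs $e_a$. Each coupling has a coefficient of modulus at most 2, so each variance is at most $2V$. The maximum of $k$ centered Gaussians with variances at most $\omega$ has mean at most $\sqrt{2\omega\ln k}$, and $4\ln8<9$. For the second claim there are at most $6^N$ Gaussians, each of variance at most $2\alpha N\bar v$. ∎

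The case $\sigma=\sigma'$ covers the fields of any single configuration.

**Lemma 2.** *For $t>0$, with the sum running over all subsets of the lattice,*

$$\sum_D\prod_{i\in D}t\sqrt{X_i(D)}\le\exp(e\,t^2\bar vL^3).\tag{S2}$$

*Proof.* Order the lattice sites and split $X_i=X_i^-+X_i^+$ into the contributions of earlier and later sites. Set $A=et^2\bar v$ and $w_i^\pm=A+X_i^\pm/\bar v$. Then

$$w_i^+w_i^-\ge et^2X_i,\qquad\sum_i(w_i^++w_i^-)\le2AL^3+|D|.$$

Each of $\pi^\pm(D)=\prod_{i\in D}w_i^\pm/\prod_i(1+w_i^\pm)$ is a probability distribution on subsets. Indeed, it is sampled by visiting the sites backward or forward and including $i$ with probability $w_i^\pm/(1+w_i^\pm)$. Using $1+w\le e^w$,

$$\prod_{i\in D}t\sqrt{X_i}\le e^{-|D|/2}\prod_{i\in D}\sqrt{w_i^+w_i^-}\le e^{AL^3}\sqrt{\pi^+(D)\pi^-(D)} .$$

Sum over $D$ and apply the Cauchy–Schwarz inequality. ∎

## II. THE CEILING AT FINITE COUPLING

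We prove Theorem 1. Fix the occupied sites and two configurations $\tau,\tau'$ that differ exactly on $D$. Put

$$x_i=\sum_{j\notin D}J_{ij}\tau_j,\qquad y_i=\sum_{j\in D}J_{ij}\tau_j .$$

The two fields on site $i$ are $h_i+x_i\pm y_i$.

For $i\notin D$, stability in both states means $\tau_i(h_i+x_i)\ge|y_i|$, and then $|E_i-E_i'|=4|y_i|$. The normal distribution function $\Phi$ is log-concave. The probability of this event over $h_i$ is therefore at most $\Phi(\tau_ix_i/W)\le\frac12e^{P_0\tau_ix_i}$.

For $i\in D$, stability in both states means $|h_i+x_i|\le\tau_iy_i$. This has probability at most $P_0(\tau_iy_i)_+$.

For $\lambda>0$ define

$$Q=|D|+\#\{i\notin D:4|y_i|>\Delta E\},\qquad\mathcal Z=\sum_{\tau,\tau'\ {\rm metastable}}e^{\lambda Q}.$$

Every metastable pair has $NF\le Q\le\lambda^{-1}\ln\mathcal Z$. Write $u=e^\lambda-1$. After the average over fields, the bound on each term of $\mathcal Z$ factorizes over three independent groups of couplings.

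1. The couplings with both ends outside $D$ give $\langle\exp(P_0\sum_{i\notin D}\tau_ix_i)\rangle\le e^{P_0^2V}$. Here $V=\sum_{i\ne j}v_{ij}$ runs over all occupied sites.

2. The couplings with one end in $D$ make the $y_i$, $i\notin D$, independent Gaussians of variance $X_i(D)$. They give $\prod_{i\notin D}[1+u\phi(X_i)]$.

3. Each coupling inside $D$ enters two of the factors $(\tau_iy_i)_+$. Finner's inequality [15] states that $\langle\prod_i G_i\rangle\le\prod_i\langle G_i^2\rangle^{1/2}$ for nonnegative functions of independent variables, if each variable enters at most two of the functions. Hence $\langle\prod_{i\in D}(\tau_iy_i)_+\rangle\le\prod_{i\in D}\sqrt{X_i/2}$.

The sum over $\tau$ contributes $2^N$. It cancels the factors $\frac12$ and leaves $2^{|D|}$. Averaging also over the occupation of the sites gives

$$\langle\mathcal Ze^{-P_0^2V}\rangle\le\sum_D\ \prod_{i\in D}\rho e^\lambda P_0\sqrt{2X_i}\ \prod_{i\notin D}[1+\rho u\phi(X_i)],\tag{S3}$$

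where $D$ and $i$ now range over the whole lattice.

The function $z^2\Pr(|Z|>z)$ peaks at $z\approx1.19$, with a value below $0.332$. Thus

$$\phi(X_i)\le\sum_{j\in D}\min\Big\{1,\frac{16v_{ij}}{3\Delta E^2}\Big\},$$

and the last product in (S3) is at most $e^{uM|D|}$. Choose $u=1/(2M+2)$, so that $\lambda+uM\le\frac12$. Lemma 2 with $t^2=2e\rho^2P_0^2$ yields

$$\langle\mathcal Ze^{-P_0^2V}\rangle\le\exp(2e^2P_0^2s^2\rho L^3).$$

As $L\to\infty$, $N/L^3\to\rho$ and $V/N\to s^2$ in probability. By Markov's inequality, with probability tending to one,

$$\frac{\max Q}N\le\frac{(1+2e^2)P_0^2s^2}\lambda+o(1).$$

Finally, $P_0^2s^2=2\varepsilon^2/\pi$, $\ 1/\lambda\le1/u+\frac12=2(M+\frac54)$, and $\frac4\pi(1+2e^2)<20.1$. This proves Eq. (3). ∎

## III. THE EXACT CEILING AT WEAK COUPLING

We prove Theorem 2. Set $W=1$, so that $J$ is of order $\varepsilon$ and $\Delta E$ of order $\varepsilon^3$. Constants may depend on $\rho$, $\tilde a$, $n$ and $\Delta E/\Gamma$. When we estimate the size of a set that depends on the starting configurations, we mean the disorder average of its largest possible size.

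Let $\ell=\ln(1/\varepsilon)$ and $\eta=\varepsilon^3$. Define $K_{ij}=J_{ij}$ if $r_{ij}\le\varepsilon^{-10}$ and $|c_{ij}|\le\ell$, and $K_{ij}=0$ otherwise. Then $\sum_j|K_{ij}|\le b\equiv C\varepsilon\ell^2$ for every $i$.

Let $\psi_i^{(m)}$ be the field of the omitted couplings on $i$ at its update in sweep $m$. Then

$$\Big\langle\max\sum_i|\psi_i^{(m)}|\Big\rangle=O(\varepsilon^{16})L^3.\tag{S4}$$

For the distant couplings this is Lemma 1, since their variance per site is $O(\varepsilon^{32})$. The nearby couplings with $|c_{ij}|>\ell$ have mean absolute sum $O(\varepsilon\ell e^{-\ell^2/2})$ per site.

*Step 1: spins fixed by the disorder.* We assign spins successively, in the spirit of bounding chains [16]. For $t\in\{0,\pm1\}^N$, let $I_i(t)$ be the closed interval with

$$\text{center }-\sum_jK_{ij}t_j,\qquad\text{half-width }\ \eta+\sum_{j:\,t_j=0}|K_{ij}| .$$

Start from $t^{(0)}=0$. Set $t_i^{(k+1)}=+1$, $0$ or $-1$ according as $h_i$ lies above, in or below $I_i(t^{(k)})$. By induction the intervals shrink, so an assigned sign never changes. Let $U_k=\{i:t_i^{(k)}=0\}$.

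Now run $n$ zero-temperature sweeps from any configuration. Let $V_k$ be the set of sites outside $U_k$ whose spin equals $-t_i^{(k)}$ after some sweep $m$ with $k\le m\le n$. Clearly $V_0=\emptyset$. During any sweep $m\ge k+1$, all spins outside $U_k\cup V_k$ agree with $t^{(k)}$. Hence $i\in V_{k+1}$ requires

$$\eta<\max_m|\psi_i^{(m)}|+2\sum_{j\in V_k}|K_{ij}|.\tag{S5}$$

Summing over $i$ gives $\eta|V_{k+1}|\le\sum_{m,i}|\psi_i^{(m)}|+2b|V_k|$. With (S4), the sets $V_1,V_2,V_3$ have sizes $O(\varepsilon^{13})L^3$, $O(\varepsilon^{10})L^3$ and $O(\varepsilon^7)L^3$.

Any two states of $\mathcal S_n$ therefore differ only on $U_3$ and on $O(\varepsilon^7)L^3$ further sites.

*Step 2: the size of $U_3$.* Fix the positions and couplings. Let $U_k^A$ be the unassigned set when the sites of a set $A$ are never assigned. This process does not depend on the fields on $A$.

If $j\notin A$ belongs to $U_{k+1}^A$, the processes for $A$ and for $A\cup j$ coincide through stage $k$. So $h_j$ lies in an interval determined by the latter process, which is independent of $h_j$. Consequently

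$$\Pr(j\in U^A_{k+1})\le P_0\Big[\eta+\sum_{l\in A}|K_{jl}|+\sum_{l\notin A\cup j}|K_{jl}|\Pr(l\in U_k^{A\cup j})\Big].$$

Applying this three times gives

$$\Pr(l\in U_1^A)=O(b)\quad(l\notin A),\qquad\Pr(j\in U_2^{\{i\}})\le P_0|K_{ij}|+O(b^2),$$

$$\Pr(i\in U_3)\le P_0^2\sum_jK_{ij}^2+O(b^3).$$

Averaging over positions and couplings,

$$\langle|U_3|\rangle\le[2\nu+o(\varepsilon^2)]L^3,\qquad\nu\equiv\tfrac12\rho P_0^2s^2=\rho\varepsilon^2/\pi .\tag{S6}$$

*Step 3: bistable pairs.* Call a pair $e=\{i,j\}$ of occupied sites *bistable* if

$$\Big|h_i+\sum_{l\notin e}K_{il}t_l^{(1)}\Big|<|K_{ij}|-\eta-\sum_{l\in U_1\setminus e}|K_{il}|,\tag{S7}$$

and the same holds with $i$ and $j$ exchanged. Let $B$ be the union of the bistable pairs.

Condition (S7) implies $|h_i|<\sum_l|K_{il}|$, so $e\subset U_1$. If $e\subset U_k$ with $k\geq1$, the center of $I_i(t^{(k)})$ is within $\sum_{l\in U_1\setminus e}|K_{il}|$ of $-\sum_{l\notin e}K_{il}t_l^{(1)}$, and its half-width exceeds $|K_{ij}|$. Thus $e\subset U_{k+1}$, and in particular $B\subset U_3$. Distinct bistable pairs are disjoint, because $\{i,j\}$ and $\{i,l\}$ would require $|K_{ij}|>|K_{il}|>|K_{ij}|$.

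Take disjoint pairs $e_1,\dots,e_q$ of lattice sites, with union $A$. The event that all are bistable is unchanged if in (S7) we replace $U_1$ by $U_1\cup A$ and set $t^{(1)}=0$ on $A$, since either version forces $A\subset U_1$.

In the second version each $h_i$, for $i\in e_k$, must lie in a subinterval of $[-b,b]$ that does not depend on the fields on $A$. Its half-width is $(|K_{e_k}|-\zeta_i)_+$, where

$$\zeta_i=\eta+\sum_{l\in(U_1\cup A)\setminus e_k}|K_{il}|.$$

The probability of the event is therefore

$$[1+O(b^2)]\,(\rho P_0)^{2q}\Big\langle\prod_{k}\prod_{i\in e_k}(|K_{e_k}|-\zeta_i)_+\Big\rangle,\tag{S8}$$

with the average conditioned on $A$ being occupied. This probability never exceeds $\prod_k\rho^2P_0^2v_{e_k}$.

Keep the length of each pair fixed and let their mutual distances diverge as $\varepsilon\to0$. Then

$$\langle\zeta_i\rangle\le\eta+O(b^2)+\sum_{l\in A\setminus e_k}\sqrt{v_{il}}=o(\varepsilon).$$

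By dominated convergence, (S8) is asymptotic to $\prod_k\rho^2P_0^2v_{e_k}$. The upper bound and the summability of $v$ make long pairs negligible, and likewise pairs at bounded mutual distance.

Taking $q=1$ gives $\langle|B|\rangle=[2\nu+o(\varepsilon^2)]L^3$. Comparison with (S6) shows that $U_3\setminus B$ has size $o(\varepsilon^2)L^3$.

For general $q$, the joint factorial moments of the numbers of pairs in disjoint boxes of volume of order $1/\nu$ tend to those of independent Poisson variables. On this scale the pairs therefore converge to a Poisson process of intensity $\nu$. The same holds when a given site is conditioned to be occupied.

*Step 4: almost all pairs can be reversed.* Take two starting configurations that equal $t^{(1)}$ outside $U_1$. On each bistable pair give them opposite orientations, both with $K_{ij}\tau_i\tau_j>0$. By (S7), the first spin of such a pair to flip must satisfy (S5) with $k=1$. Only $O(\varepsilon^{10})L^3$ sites do so.

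Write $D$ for the set on which two states of $\mathcal S_n$ differ. We have shown that

$$|D\setminus B|=o(\varepsilon^2)L^3\ \text{ for all pairs of states},\qquad|B\setminus D|=o(\varepsilon^2)L^3\ \text{ for some pair}.\tag{S9}$$

*Step 5: from flipped spins to energy shifts.* Let $d=(\tau-\tau')/2$. Unless $H_i$ and $H_i'$ have opposite signs, $|E_i-E_i'|=4|\sum_jJ_{ij}d_j|$. Opposite signs require either $|h_i|\le\sqrt\varepsilon$ or an interaction field above $\sqrt\varepsilon$. By Lemma 1 this concerns a fraction $O(\sqrt\varepsilon)$ of the sites, uniformly in the two states.

For fixed $d$, the sums $\sum_jJ_{ij}d_j$ with $i\notin D$ are independent Gaussians of variance $X_i(D)$. By Hoeffding's inequality, the number of them exceeding $\Delta E/4$ in modulus deviates from its mean by more than $\varepsilon^{1/4}N$ with probability at most $2e^{-2\sqrt\varepsilon N}$.

There are at most $e^{\varepsilon N\ln(2e/\varepsilon)}$ vectors $d$ with $|D|\le\varepsilon N$. By Steps 1 and 2, all pairs of states have $|D|\le\varepsilon N$ with probability $1-O(\varepsilon)$. A union bound then gives, simultaneously for all pairs and with probability $1-o(1)$,

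$$F=\frac1N\sum_i\phi(X_i(D))+o(1).\tag{S10}$$

The function $\phi$ is increasing, bounded, and Lipschitz in $X/\Delta E^2$. Adding one site to $D$ thus raises $\sum_i\phi(X_i)$ by at most

$$C\sum_x\min\{1,v(x)/\Delta E^2\}=O(J/\Delta E)=O(\varepsilon^{-2}).$$

Equations (S9) and (S10), with translation invariance, now give $\langle\max F\rangle=\langle\phi(X_0(B))\rangle+o(1)$, where site 0 is conditioned to be occupied.

*Step 6: the line shape.* Sites of $B$ farther than $R\nu^{-1/3}$ from the origin contribute $O(R^{-3})$ to the mean of $X_0(B)/\Delta E^2$. The Poisson limit of Step 3 therefore determines the limiting law of $Y=4\sqrt{X_0(B)}\,Z$ in units of $\Gamma$.

A pair at distance $r$ adds $32J^2/r^6$ to the conditional variance of $Y$. Using $\int_0^\infty(1-e^{-y^2/w^2})\,dw=\sqrt\pi|y|$, the Poisson process gives

$$\langle e^{ikY}\rangle=\exp\Big[-\nu\int d^3r\,\big(1-e^{-16k^2J^2/r^6}\big)\Big]=\exp\Big[-\frac{16\pi^{3/2}}3\nu J|k|\Big]=e^{-\Gamma|k|}.$$

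Hence $\langle\phi(X_0(B))\rangle=\Pr(|Y|>\Delta E)\to\frac2\pi\arctan(\Gamma/\Delta E)$. ∎

## IV. SCRAMBLING IN THE TWO-TLS MODEL

We prove Theorem 3. Lemma 1, applied with the $S$–$S$ couplings deleted, bounds the mean of $\max\sum_iE_i$ by a constant times $gJ_0N$. The second inequality of (6) follows from Markov's inequality.

For the first inequality, we show that almost every $\tau$-TLS has both a flipped and an unflipped $S$-TLS within a distance independent of $g$.

*Step 1: dimers.* Divide the lattice into cubes of even side $R$, ignoring a remainder whose fraction vanishes as $L\to\infty$. Divide each cube into nearest-neighbor pairs of sites. When both sites of such a pair $e$ are occupied, we call its two $S$ spins a *dimer*, and denote their coupling by $J_e$. The *external field* on a dimer spin is its field without the term containing $J_e$.

Fix a sweep between the readings whose temperature $T$ is positive. We consider two scripts for a dimer, both beginning with the state $++$.

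- In the first script neither spin ever flips.
- In the second both spins flip in the chosen sweep, and in no other.

Fix one script. A dimer undergoes $2n$ updates. Let $A_l$ be the set of dimers that follow the script through their first $l$ updates.

*Step 2: the chance of following the script once more.* Let $\Lambda\ge\max_kT_k$. Call the $(l+1)$th update of a dimer a *trial* if the dimer is in $A_l$ and its external fields at updates $1,\dots,l+1$ are at most $\Lambda$ in modulus.

Condition on the positions, on all couplings other than the dimer couplings, and on the history of all spins before this update. These data determine whether the update is a trial. The likelihood of the history is a product over past updates. The coupling $J_e$ appears only in the updates of $e$ itself, and these involve no other dimer coupling.

The conditional law of $J_e$ is therefore its Gaussian law $\gamma$ reweighted by $\mathcal L_l(J_e)$, the product of the probabilities of the first $l$ scripted outcomes at the observed external fields. Since $\mathcal L_l\le1$, the trial follows the script with conditional probability

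$$\frac{\int\mathcal L_{l+1}\,d\gamma}{\int\mathcal L_l\,d\gamma}\ge\int\mathcal L_{l+1}\,d\gamma .$$

Suppose $2\Lambda\le J_e\le3\Lambda$. Flipping one spin of an aligned dimer then costs between $2\Lambda$ and $8\Lambda$, and flipping the other spin afterwards lowers the energy. For either update rule, each scripted outcome has probability at least $\frac12$, except the first flip, which has probability at least $\frac12e^{-8\Lambda/T}$. Whatever the past, a trial thus succeeds with probability at least

$$p(\Lambda)=4^{-n}e^{-8\Lambda/T}\,\gamma([2\Lambda,3\Lambda])>0.\tag{S11}$$

This number does not depend on $g$, $R$ or $L$.

*Step 3: induction over the updates.* Fix $0<\alpha<1$. We claim that there are $\rho_l>0$ such that, for all large $R$ and uniformly in $g\le1$, the mean fraction of cubes with fewer than $\rho_lR^3$ dimers of $A_l$ is at most $(2l+1)\alpha$.

For $l=0$ the mean number per cube is $\rho^2R^3/8$. The law of large numbers gives the claim with $\rho_0=\rho^2/16$.

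Assume the claim for $l$. Call a dimer *exposed* if its external field exceeds $\Lambda$ in modulus at any of its updates. By Lemma 1 with the dimer couplings deleted, the mean number of exposed dimers is at most $CnJ_0L^3/\Lambda$. Choose $\Lambda$, independently of $R$ and $g$, so that this is at most $\alpha\rho_lL^3/2$. Then the mean fraction of cubes with more than $\rho_lR^3/2$ exposed dimers is at most $\alpha$.

A cube that belongs to neither exceptional class has at least $q=\lceil\rho_lR^3/2\rceil$ trials. Order its trials in time. By (S11) and the Chernoff bound, the probability of at least $q$ trials with fewer than $pq/2$ successes is at most $e^{-pq/8}$. This is below $\alpha$ for large $R$, and the claim follows with $\rho_{l+1}=p\rho_l/4$.

Apply the claim with $l=2n$ to both scripts, and fix a large enough $R$. Apart from a mean fraction $(8n+2)\alpha$, every cube contains a dimer that is reversed between the readings and a dimer that is not.

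*Step 4: the shifts do not cancel.* Fix the positions, the $\tau$–$\tau$ couplings, and two full configurations. Call $i$ *good* if its cube contains, at sites other than $i$, both a flipped and an unflipped $S$-TLS.

The pairs $(H_i,H_i')$ for different $i$ involve disjoint sets of $S$–$\tau$ couplings, so they are independent. For good $i$, both $H_i-H_i'$ and $H_i+H_i'$ are Gaussian, with standard deviation at least

$$\sigma_R=\frac{2gJ_0}{8R^3+\tilde a^3}.$$

Since $|E_i-E_i'|=2\min_\pm|H_i\pm H_i'|$, a good site has a shift of at most $\Delta E$ with probability at most $\Delta E/\sigma_R$.

Take $\Delta E=64^{-1/\alpha}\sigma_R\equiv c\,gJ_0$. There are $16^N$ pairs of configurations. The probability that any of them has $\alpha N$ or more good sites with shift at most $\Delta E$ is bounded by

$$16^N\,2^N\,(\Delta E/\sigma_R)^{\alpha N}=2^{-N}.$$

This covers in particular the pair produced by the dynamics. With Step 3 we obtain $\langle1-F(c\,gJ_0)\rangle\le(8n+3)\alpha$, and $\alpha$ is arbitrary.

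Finally, suppose the first state is selected from $k$ anneals. Imagine continuing each of them through the rest of the cycle. The value of $1-F$ for the selected run is at most the sum over all $k$ runs, so it suffices to replace $\theta$ by $\theta/k$. ∎

## V. SLOW TLSs

We prove Theorem 4. For any two configurations,

$$|E_i-E_i'|\le2\Big|\sum_jJ_{ij}\tau_j\Big|+2\Big|\sum_jJ_{ij}\tau_j'\Big|.$$

Since $V/N\to s^2$, Lemma 1 bounds the mean of the largest possible site-averaged shift by $12s$. Markov's inequality gives part (a).

For part (b), write the heat-bath update as $\tau_i=\operatorname{sign}(H_i+\omega_i)$, with independent noise satisfying $\Pr(\omega_i<y)=[1+\tanh(y/T)]/2$. Let $\hat\tau$ and $\hat\tau'$ be the results of the two cooldowns with the same noise but with the couplings switched off. They are independent of the couplings. They differ at each occupied site independently, with probability $\delta$.

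If $\tau_i\ne\hat\tau_i$, the interaction field at the last update of $i$ was at least $|h_i+\omega_i|$ in modulus for a slow TLS, or at least $|h_i|$ otherwise. Both $h_i$ and $h_i+\omega_i$ have density at most $P_0/2$. As in Step 5 of Sec. III, such disagreements, and sign changes between $H_i$ and $H_i'$, affect a mean fraction $O(\sqrt\varepsilon)$ of the sites.

By the second part of Lemma 1, the site-averaged modulus of the field produced by $\tau-\hat\tau$, or by $\tau'-\hat\tau'$, is then $o(J)$ in probability. Outside a vanishing fraction of sites we therefore have

$$|E_i-E_i'|=2\Big|\sum_jJ_{ij}(\hat\tau_j-\hat\tau_j')\Big|+o(J).$$

The couplings are symmetric in law and independent of $\hat\tau,\hat\tau'$. The first term thus has the law appearing in Eq. (7). That law has no atom at $\Delta E>0$, which proves part (b). ∎
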